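\documentclass[a4paper]{amsart}
\usepackage{hyperref,geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Oc{\mathcal{O}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Lc{\mathcal{L}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\nf{\mathfrak{n}}
\def\Sn{\mathfrak{S}_n}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title[Resultants and discriminants with finite symmetry]{Factorization of resultants and discriminants with respect to an arbitrary finite group}
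\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act linearly on the variables and on the equations of a system of $n$ homogeneous polynomials in $n$ variables. In every degree, we decompose the resultant of the generic equivariant system into factors indexed by isotropy strata. The exponents are local multiplicities, and the factors are computed from the invariant parts of Koszul complexes. If the degree is at least $2|G|-1$, or at least $n^2(n+1)$ for a permutation group, this is the factorization into distinct irreducible polynomials. We obtain parallel results for the discriminant of an invariant form. Both theorems are proved on any smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction}

The resultant of $n$ generic forms in $n$ variables is irreducible, and so is the discriminant of a generic form. Both split into factors when the input is required to have a symmetry. For linear forms, the classical instance is Frobenius' factorization of the group determinant. In higher degree, the decompositions known to us concern symmetric groups and their close relatives. Bus\'e and Karasoulou \cite{BK} split the resultant of an $\Sn$-equivariant system into resultants of divided differences, and deduced a formula for the discriminant of a symmetric form that had been proposed by Perminov and Shakirov \cite{PS}. Their method has been extended to products of symmetric groups \cite{ONT1,OKNT} and to the groups $G(m,1,n)$ \cite{ONT2}. Oeding \cite{Oe} factored the hyperdeterminant of a symmetric tensor. In this paper the group and its representations are arbitrary, and we look for the irreducible factors.

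\medskip

Let $V$ and $W$ be representations of dimension $n$ of a finite group $G$, and let $F:V\to W$ be the generic equivariant map of degree $d$. Stratify $\PP(V)$ by stabilizers. If the stabilizer $G_T$ of a stratum $T$ acts on the corresponding lines by the character $\chi$, then $F$ maps the eigenspace $V_\chi$ to $W_{\chi^d}$. Call $T$ \emph{critical} if these two spaces have the same dimension. Our main result (Theorem \ref{thm:main}) says that, unless the resultant vanishes identically,
$$\Res(F)=c\prod_{T}R_T(F)^{[G:G_T]\,\mu(T)},$$
where $T$ runs over the critical strata up to the action of $G$, and $\mu(T)$ is the multiplicity of a generic equivariant germ transverse to $T$. The formula holds in every degree with rational functions $R_T$. For $d\geq 2|G|-1$ the $R_T$ are distinct irreducible polynomials, and this bound is optimal up to the factor $2$. The $R_T$ can be computed from invariants alone, without forming the full Macaulay matrix (Theorem \ref{thm:det}). For all complex reflection groups the method also gives a formula in terms of smaller ordinary resultants (Theorem \ref{thm:refl}), of which the formula of \cite{BK} is the case of $\Sn$.

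\medskip

Our second result is the corresponding factorization of the discriminant of an invariant form (Theorem \ref{thm:disc}). Its exponents involve Milnor numbers, and a different local invariant on the strata where all invariant forms vanish. For large $d$, it tells us which finite linear groups fix a smooth form of degree $d$, and it gives the algebraic boundary of the cone of nonnegative invariant forms, which Nie \cite{Nie} studied in the absence of symmetry. It also lists the irreducible factors of the discriminant of a symmetric form of large degree. Their number is greater than was expected in \cite{PS}, and the question left open at the end of \cite{BK} has a negative answer.

\medskip

The proofs rest on the scheme $\sum c_j\theta_j(x)=0$, where the $\theta_j$ generate the module of equivariant maps. This scheme and its partition by isotropy come from the equivariant transversality theory of Bierstone \cite{Bi} and Field \cite{Fi}; complex versions were used by Fukaya and Ono \cite{FO} and by Bai and Xu \cite{BX}. Milnor numbers of invariant germs were studied by Wall \cite{Wa} and Roberts \cite{Ro}. Here we take the fundamental cycle of this scheme, push it to the quotient by $G$, and only then intersect it with the system. No transversality is then needed, which is why the formula holds in all degrees.

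\medskip

Section \ref{sec:prem} contains the preliminaries on strata, resultants and interpolation. Resultants of equivariant systems are treated in Section \ref{sec:res}, and discriminants in Section \ref{sec:disc}.

\section{Preliminaries}\label{sec:prem}

We work over $\CC$. The symbol $\doteq$ denotes equality up to a nonzero constant. Local computations are made in the analytic topology. For a germ $\varphi:(\CC^k,0)\to(\CC^k,0)$ we set $\mult\varphi:=\dim\Oc_{\CC^k,0}/(\varphi)$, which is $1$ if $k=0$.

\subsection{Isotropy strata}

Let $G$ be a finite group acting on a smooth connected projective variety $X$ of dimension $n-1\geq1$, with quotient $\pi:X\to Y$. Let $\Ec$ be a $G$-linearized vector bundle of rank $n$ on $X$, generated by its global sections. The main example, called the \emph{polynomial case}, is
$$X=\PP(V),\qquad \Ec=\bigoplus_i W_i\otimes\Oc(d_i),\qquad d_i\geq 1,$$
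where $V$ and the $W_i$ are $G$-modules with $\dim V=\sum\dim W_i=n$. An invariant section of $\Ec$ is then an equivariant system of $n$ forms in $n$ variables.

A \emph{stratum} $S$ is a connected component of the set of points with a given stabilizer, which we denote by $G_S$. Its closure $\overline S$ is a component of the smooth variety $X^{G_S}$ and is a union of strata. We write $T\leq S$ if $T\subset\overline S$, and we denote the dense stratum by $X^\circ$. Set
$$\Gamma_S:=\{g\in G: gS=S\},\qquad w_S:=[\Gamma_S:G_S],\qquad \Ec_S:=(\Ec|_{\overline S})^{G_S}.$$
The bundle $\Ec_S$ is a direct summand of $\Ec|_{\overline S}$, so it is globally generated. An invariant section of $\Ec$ restricts to a section of $\Ec_S$.

\begin{defn}
The \emph{excess} of $S$ is $\varepsilon(S):=\rk\Ec_S-\dim S-1$. The stratum $S$ is \emph{critical} if $\varepsilon(S)=0$. The bundle $\Ec$ is \emph{admissible} if $\varepsilon(S)\geq0$ for every $S$.
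\end{defn}

If $\Ec$ is admissible, then $X^\circ$ is critical. In the polynomial case, $G_S$ acts on the lines of $S$ by a character $\chi$. Writing $V_\chi$ for the corresponding eigenspace, we have
$$\overline S=\PP(V_\chi),\qquad \varepsilon(S)=\sum_i\dim (W_i)_{\chi^{d_i}}-\dim V_\chi .$$

\subsection{Resultants}

The incidence variety $I=\{(F,x):F(x)=0\}\subset H^0(X,\Ec)\times X$ has dimension $h^0(X,\Ec)-1$. The \emph{resultant} $\Res=\Res_{X,\Ec}$ is the polynomial on $H^0(X,\Ec)$, defined up to a constant, whose divisor is the push-forward of the cycle $[I]$. In the polynomial case it is the classical resultant \cite[Chapters 3 and 13]{GKZ}. For a critical stratum $S$ and an invariant section $F$ we set
$$\Res_S(F):=\Res_{\overline S,\Ec_S}(F|_{\overline S}).$$

We use the refined Gysin maps of \cite[Chapter 6]{Fu}. Let $E$ be a vector space of sections of $\Ec$, one of which has no zero, and let $\Dc\subsetneq E$ be the closed set of those that have a zero. Suppose given a vector bundle $B$ of rank $m$ on $X$, a morphism $\theta:B\to\Ec$, and a linear map $a:E\to H^0(X,B)$ such that $\theta(a(F))=F$. Let $Z(\theta)$ be the subscheme $\theta=0$ of the total space $|B|$. The map
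$$\alpha:E\times X\to E\times|B|,\qquad (F,x)\mapsto(F,a(F)(x)),$$
is a regular embedding of codimension $m$, and $\alpha^{-1}(E\times Z(\theta))$ is the locus $F(x)=0$. For a cycle $C$ of dimension $m-1$ on $Z(\theta)$, put
$$\delta(C):=\pr_*\alpha^![E\times C]\in A_{\dim E-1}(\Dc),$$
where $\pr$ is the projection to $E$. This Chow group is freely generated by the hypersurfaces contained in $\Dc$, so $\delta(C)$ is a divisor on $E$.

\begin{lem}\label{lem:gysin}
Let $X'\subset X$ be a smooth connected closed subvariety, and suppose that $\theta$ maps $B|_{X'}$ into a globally generated subbundle $\Ec'\subset\Ec|_{X'}$ of rank $\dim X'+1$. If $Z'=Z(\theta)|_{X'}$ has pure dimension $m-1$, then $\delta([Z'])$ is the divisor of $F\mapsto\Res_{X',\Ec'}(F|_{X'})$.
\end{lem}

\begin{proof}
The scheme $Z'$ is defined by a regular section of the pull-back of $\Ec'$, so $[Z']$ is the localized top Chern class of this section. Such classes commute with Gysin maps \cite[Proposition 14.1]{Fu}, and $\alpha^!$ can be computed over $X'$ \cite[Theorem 6.2(c)]{Fu}. Hence $\alpha^![E\times Z']$ is the localized top Chern class of the section $(F,x)\mapsto F(x)$ on $E\times X'$. For the same reason, this class is the Gysin pull-back of the incidence variety of $(X',\Ec')$ along $E\to H^0(X',\Ec')$. The claim follows because Gysin maps commute with proper push-forward \cite[Theorem 6.2(a) and Proposition 6.6]{Fu}.
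\end{proof}

The multiplicities in $[Z']$ will be computed as follows.

\begin{lem}\label{lem:slice}
On a polydisc with coordinates $(t,\nu)$, let $\theta=(\sigma_1,\dots,\sigma_p,s_1,\dots,s_q)$ be sections of a bundle $\Ec'$ of rank $p+\dim\nu$. Assume that the $\sigma_i$ are everywhere independent, that the images $\bar s_j$ of the $s_j$ in $\Ec'/\langle\sigma\rangle$ vanish on $\{\nu=0\}$, and that $Z(\theta)$ has pure codimension $\rk\Ec'$. Then the part of $Z(\theta)$ above $\{\nu=0\}$ is a component, of multiplicity
$$\min_{t,c}\ \mult\Big(\nu\mapsto\sum_j c_j\bar s_j(t,\nu)\Big).$$
This multiplicity depends only on the module generated by $\theta$.
\end{lem}

\begin{proof}
Eliminating the coefficients of the $\sigma_i$ identifies $Z(\theta)$ with the complete intersection $\sum c_j\bar s_j(t,\nu)=0$, and the component with $\{\nu=0\}$. Near a general point of the component, $Z(\theta)$ is finite and flat over the $(t,c)$-space. So the multiplicity is the length of a general fibre at $\nu=0$, which is the minimal length by semicontinuity.

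If we add to the family a member $\sum b_j\theta_j$ of the module, with coefficient $c'$, then the substitution $c_j\mapsto c_j+b_jc'$ identifies the new scheme with $Z(\theta)\times\CC$. Two generating families can thus be compared through their union.
\end{proof}

\subsection{Interpolation along orbits}

Fix a very ample line bundle $A$ on $X$, with $A=\Oc(1)$ if $X=\PP(V)$. For $y\in Y$ with maximal ideal $\nf_y$, let $\Omega_y\subset X$ be the finite scheme defined by $\nf_y\Oc_X$. Throughout the paper we set
$$r:=|G|.$$
If $X=\PP(V)$ and $u_1,\dots,u_n$ are invariant forms of degrees $k_1,\dots,k_n$ without common zero, we may take instead $r:=(\max k_i)(\sum k_i)$. For a permutation group, the elementary symmetric polynomials give $r=n^2(n+1)/2$.

\begin{lem}\label{lem:interp}
In the embedding defined by $A$, the ideal of $\Omega_y$ is $r$-regular. If $\Fc$ is globally generated, $y_1,\dots,y_j\in Y$ are not necessarily distinct, and $d\geq jr-1$, then the global sections of $\Fc\otimes A^d$ surject onto its sections over the scheme defined by $\nf_{y_1}\cdots\nf_{y_j}\Oc_X$.
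\end{lem}

\begin{proof}
A finite scheme has an $r$-regular ideal if and only if it imposes independent conditions on forms of degree $r-1$. This property passes to subschemes. If $x\in\Omega_y$, then $\mathfrak m_x^{|G_x|}$ is contained in the ideal generated by the $G_x$-invariant elements of $\mathfrak m_x$ \cite{Fo}. So $\Omega_y$ lies in a union of fat points whose multiplicities add up to $|G|$. Products of linear forms show that such a union imposes independent conditions in degree $|G|-1$.

For the second value of $r$, let $[v]\in\Omega_y$ and choose $l$ with $u_l(v)\neq0$. The forms
$$u_l(v)^{k_i}u_i^{k_l}-u_i(v)^{k_l}u_l^{k_i},\qquad i\neq l,$$
define a finite complete intersection containing $\Omega_y$. Its regularity is $1+\sum_{i\neq l}(k_ik_l-1)\leq r$.

Finally, $\operatorname{reg}(JJ')\leq\operatorname{reg}J+\operatorname{reg}J'$ when $J$ defines a finite scheme \cite[Theorem 2.5]{CH}. This proves the surjectivity for $\Fc=\Oc_X$. The general case follows on multiplying by the sections of $\Fc$.
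\end{proof}

\section{Resultant of a $G$-equivariant polynomial system}\label{sec:res}

In this section $E:=H^0(X,\Ec)^G$.

\subsection{The decomposition formula}

Let $T$ be a critical stratum, $x\in T$ and $K=G_T$. The $K$-modules
$$N:=T_xX/(T_xX)^K,\qquad M:=\Ec_x/\Ec_x^K$$
have the same dimension, and up to isomorphism they do not depend on $x$. If $S\geq T$ is critical and $H=G_S$, then also $\dim N^H=\dim M^H$.

\begin{defn}\label{def:mu}
Let $\Cc_T$ be the vector space of all $K$-equivariant germs $(N,0)\to(M,0)$. We set
$$\mu(S,T):=\min_{\varphi\in\Cc_T}\mult\big(\varphi:N^H\to M^H\big),\qquad \mu(T):=\mu(X^\circ,T).$$
\end{defn}

Thus $\mu(T,T)=1$, and $\mu(T)=1$ if and only if $N\simeq M$. The proof below shows that, for admissible $\Ec$, the minimum is finite and is attained by a general linear combination of generators of the module of equivariant maps $N\to M$. In the polynomial case, the critical strata and the integers $\mu(S,T)$ depend on the $d_i$ only modulo the exponent of $G$.

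\begin{thm}\label{thm:main}
Assume that $\Ec$ is admissible.
\begin{enumerate}
\item[(i)] Suppose that some $F\in E$ has no zero. Then there are homogeneous rational functions $R_T$ on $E$, indexed by the critical strata, with $R_{gT}=R_T$ and with zeros and poles contained in $\Dc$, such that for every critical stratum $S$
\begin{equation}\label{eq:S}
\Res_S(F)\doteq\prod_{T\leq S,\ T\ \mathrm{critical}}R_T(F)^{w_T\,\mu(S,T)}.
\end{equation}
In particular, with $T$ running over the critical strata modulo $G$,
\begin{equation}\label{eq:main}
\Res(F)\doteq\prod_{T}R_T(F)^{[G:G_T]\,\mu(T)}.
\end{equation}
\item[(ii)] Suppose that $\Ec\simeq\Fc\otimes A^d$ with $\Fc$ globally generated and $d\geq r-1$. Then the hypothesis of {\rm(i)} holds, and each $R_T$ is constant or a power of an irreducible polynomial.
\item[(iii)] If moreover $d\geq 2r-1$, then the $R_T$ in \eqref{eq:main} are pairwise non-proportional irreducible polynomials. The hypersurface $R_T=0$ is the closure of the set of $F\in E$ with a zero on $T$, and its general member has exactly one orbit of zeros.
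\end{enumerate}
\end{thm}

The system \eqref{eq:S} is unitriangular in the unknowns $R_T^{w_T}$. It therefore determines each $R_T$ up to a constant, together with its degree.

In the polynomial case one takes $d=\min d_i$ in (ii) and (iii), and the hypotheses of (i) just say that $\Res$ is not identically zero on $E$. Indeed, if $\varepsilon(S)<0$, then $F$ restricts to fewer than $\dim V_\chi$ forms on $V_\chi$, and these have a common zero. In particular, for $d\geq r-1$, the space $\PP(V)$ has an endomorphism given by an equivariant map $V\to V$ of degree $d$ if and only if $\dim V_{\chi^d}\geq\dim V_\chi$ for all characters $\chi$ of all subgroups of $G$.

\begin{exmp}
Let $G$ be cyclic, $\chi$ a faithful character, $V=1\oplus\chi$ and $W=1\oplus\chi^d$ with $1\leq d<|G|$. The critical strata are the two fixed points and their complement. Here $F=(ax_1^d,bx_2^d)$ and $\Res(F)=a^db^d$, so $R_{X^\circ}$ is constant. Hence no bound below $|G|$ can work for all groups in (iii).
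\end{exmp}

\begin{rem}
For a permutation group acting in the same way on the variables and on the equations, the factorization in (iii) is defined over a ring of algebraic integers. Write systems in the basis of orbit sums of monomials, and normalize the $R_T$ by $R_T(x_1^d,\dots,x_n^d)=1$. They have algebraic coefficients, and \eqref{eq:main} becomes an equality. At any finite place, the Gauss norm of each $R_T$ is at least $1$ and that of $\Res$ is at most $1$. So all these norms equal $1$. The identity can therefore be specialized to any characteristic.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Put $\Mc:=(\pi_*\Ec)^G$. Its analytic stalk at $\pi(x)$ consists of the $G_x$-invariant germs of sections of $\Ec$ at $x$. By averaging,
\begin{equation}\label{eq:P}
\text{for every $x\in X$, the values at $x$ of the germs of $\Mc$ fill }\Ec_x^{G_x}.
\end{equation}
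Steps 1 to 3 below apply to any coherent subsheaf $\Mc\subset(\pi_*\Ec)^G$ satisfying \eqref{eq:P} and any space $E$ of sections of $\Mc$. We shall use them again in Section \ref{sec:disc}.

\medskip

\emph{Step 1: the universal zero scheme.} Choose a surjection $\overline B\to\Mc$, where $\overline B$ is the direct sum of $E\otimes\Oc_Y$, mapped in the obvious way, and of some line bundles. Let $m$ be its rank, $B:=\pi^*\overline B$, and $\theta:B\to\Ec$ the induced morphism. The first summand gives a map $a:E\to H^0(X,B)$ as in Lemma \ref{lem:gysin}.

By \eqref{eq:P}, the image of $\theta$ above a stratum $T$ is $\Ec_T$. So $Z(\theta)|_T$ is a vector bundle over $T$, with total space of dimension
$$\dim T+m-\rk\Ec_T=m-1-\varepsilon(T).$$
Denote its closure by $Z_T$. If $S$ is critical, then $Z^S:=Z(\theta)|_{\overline S}$ is locally defined by $\dim S+1$ equations in a smooth variety of dimension $\dim S+m$. Its components thus have dimension at least $m-1$. By admissibility they have dimension exactly $m-1$, and they are the $Z_T$ with $T\leq S$ critical. We write
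\begin{equation}\label{eq:cycle}
[Z^S]=\sum_{T\leq S,\ T\ \mathrm{critical}}m(S,T)\,[Z_T].
\end{equation}

\medskip

\emph{Step 2: descent to the quotient.} Suppose that some $F\in E$ has no zero. Let $\varpi:|B|\to|\overline B|$ be the quotient map. The embedding $\alpha$ is the base change of a regular embedding $\bar\alpha:E\times Y\to E\times|\overline B|$ of the same codimension. Define $\bar\delta$ on the $(m-1)$-cycles of $\varpi(Z(\theta))$ by means of $\bar\alpha$, as $\delta$ was defined by means of $\alpha$. By \cite[Theorem 6.2(a),(c)]{Fu} we have $\delta=\bar\delta\circ\varpi_*$.

The variety $\overline Z_T:=\varpi(Z_T)$ depends only on the orbit of $T$. The general fibre of $Z_T\to\overline Z_T$ is a free orbit of $\Gamma_T/G_T$, so $\varpi_*[Z_T]=w_T[\overline Z_T]$. Let $R_T$ be a rational function with divisor $\bar\delta([\overline Z_T])$. It is homogeneous because the components of $\Dc$ are cones. Applying $\delta$ to \eqref{eq:cycle} and using Lemma \ref{lem:gysin}, we get
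$$\dv\Res_S=\sum_T w_T\,m(S,T)\dv R_T .$$
This is \eqref{eq:S}, with $m(S,T)$ in place of $\mu(S,T)$. Formula \eqref{eq:main} is the case $S=X^\circ$, since $T$ has $[G:\Gamma_T]$ translates.

\medskip

\emph{Step 3: irreducibility.} Suppose first that $E$ generates $\Mc$. We can then take $\overline B=E\otimes\Oc_Y$, so that $Z(\theta)=\{(F,x):F(x)=0\}$. By Step 1 this scheme has dimension $\dim E-1$, so a general $F\in E$ has no zero. Moreover $\bar\alpha$ is the diagonal embedding on $E$, whence
\begin{equation}\label{eq:push}
\dv R_T=\pr_*[\overline Z_T].
\end{equation}
This divisor is a nonnegative multiple of a prime divisor.

Suppose in addition that
\begin{equation}\label{eq:two}
E\to\Ec_x^{G_x}\oplus\Ec_{x'}^{G_{x'}}\ \text{ is onto whenever }\pi(x)\neq\pi(x').
\end{equation}
The triples $(F,x,x')$ with $x\in T$, $x'\in T'$, $\pi(x)\neq\pi(x')$ and $F(x)=F(x')=0$ then form a set of dimension at most $\dim E-2-\varepsilon(T)-\varepsilon(T')\leq\dim E-2$. For critical $T$ we have $\dim Z_T=\dim E-1$. So, at a general point $(F,x)$ of $Z_T$, the zero set of $F$ is the single orbit $Gx$. It follows that $\overline Z_T\to E$ is generically injective, hence birational onto a hypersurface. This hypersurface determines the orbit of $T$. By \eqref{eq:push}, the conclusions of (iii) hold.

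\medskip

\emph{Step 4: the multiplicities.} We return to $\Mc=(\pi_*\Ec)^G$ and show that $m(S,T)=\mu(S,T)$. Let $x\in T$, $K=G_T$ and $H=G_S$. Choose coordinates $(t,\nu)\in T_xT\times N$ at $x$ in which $K$ acts linearly, and an equivariant trivialization of $\Ec$ with fibre $\Ec_x^K\oplus M$. Locally $\overline S=T_xT\times N^H$, and $\Ec_S$ has fibre $\Ec_x^K\oplus M^H$.

Let $\sigma_1,\dots,\sigma_p$ be constant sections forming a basis of $\Ec_x^K$, and complete them by germs $s_1,\dots,s_q$ to a generating family of $\Mc$ at $x$. We apply Lemma \ref{lem:slice} on $\overline S$. Every germ $\sum c_j\bar s_j(t,\cdot)$ belongs to $\Cc_T$, so $m(S,T)\geq\mu(S,T)$. Conversely, any $\varphi\in\Cc_T$ gives a germ $(t,\nu)\mapsto(0,\varphi(\nu))$ of $\Mc$, which we may include among the $s_j$. Hence $m(S,T)\leq\mu(S,T)$, and (i) is proved.

\medskip

\emph{Step 5: the degree bounds.} Taking invariants is exact, and $H^0(\Omega_y,\Ec)^G=\Mc/\nf_y\Mc$. If $d\geq r-1$, then Lemma \ref{lem:interp} with $j=1$ and Nakayama's lemma show that $E$ generates $\Mc$. If $d\geq2r-1$, then Lemma \ref{lem:interp} with $j=2$ gives \eqref{eq:two}. Parts (ii) and (iii) follow from Step 3. \qed

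\subsection{A determinantal formula for the factors}

We keep the hypotheses of Theorem \ref{thm:main}(i). Choose a line bundle $P$ on $Y$ such that the bundles $\Lambda^i\Ec_S^*\otimes\pi^*P$ have no higher cohomology, for all $i$ and all critical $S$. In the polynomial case we can take $\pi^*P=\Oc(\tau)$, where $\tau$ is a multiple of the exponent of $G$ larger than $\sum(d_i-1)\dim W_i$. Contraction with $F$ makes the spaces
$$C_i(S):=H^0(\overline S,\Lambda^i\Ec_S^*\otimes\pi^*P)^{\Gamma_S}$$
into a complex, which is exact when $F$ has no zero. Its determinant $\Delta_S(F)$ is an alternating product of minors of the differentials. Its divisor is the alternating sum of the divisors of the homology modules, with $H_0$ counted positively \cite[Appendix A]{GKZ}.

For a point $x$ of a critical stratum $T\leq S$, let $Q_x$ be the local algebra of $\varphi|_{N^{G_S}}$, where $\varphi\in\Cc_T$ attains the minimum $\mu(S,T)$. It is a representation of $\Gamma_S\cap G_x$. Its class does not depend on $\varphi$, because all but finitely many points of the line through two minimizers are minimizers. Set
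$$\kappa(S,T):=\sum_{x'\in(Gx\cap\overline S)/\Gamma_S}\dim Q_{x'}^{\Gamma_S\cap G_{x'}}.$$
Note that $\kappa(S,S)=1$.

\begin{thm}\label{thm:det}
For every critical stratum $S$ we have $\Delta_S\doteq\prod_T R_T^{\kappa(S,T)}$, where $T$ runs over the critical strata $T\leq S$ modulo $G$. Consequently each $R_T$, and the resultant itself, is up to a constant a product of integer powers of the $\Delta_S$.
\end{thm}

\begin{proof}
Consider the coherent sheaf $\Gc:=(\varpi_*\Oc_{Z^S})^{\Gamma_S}$ on $|\overline B|$. Above a general point of $\overline Z_T$ lie points of $Z^S$ indexed by $x'\in Gx\cap\overline S$. By the proof of Lemma \ref{lem:slice}, near each of them $Z^S$ is finite and flat over the invariant coordinates $(t,c)$, with fibre $Q_{x'}$. Hence the cycle of $\Gc$ is $\sum_T\kappa(S,T)[\overline Z_T]$.

The sheaf $\Oc_{Z^S}$ is resolved by the Koszul complex of $\theta$. So $\Gc$ is resolved by the pull-backs to $|\overline B|$ of the sheaves $(\pi_*\Lambda^i\Ec_S^*)^{\Gamma_S}$ on $Y$. These pull-backs are Tor-independent of the section $\bar\alpha$. By the choice of $P$, the complex $C_\bullet(S)$ therefore computes $R\pr_*L\bar\alpha^*(\Gc\otimes P)$.

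Filter the Grothendieck groups of coherent sheaves by dimension of support. The map $[C]\mapsto[\Oc_C]$ from Chow groups to the associated graded groups commutes with proper push-forward \cite[Example 15.1.5]{Fu}. It also commutes with cutting by a section $s$ of a line bundle $\ell$. Indeed, on a variety $C$ the cut is $[\Oc_{C\cap\{s=0\}}]$ if $s|_C\neq0$, and it is $[\Oc_C]-[\ell^{-1}|_C]$ otherwise; in both cases its leading term is the intersection class. As $\overline B$ is a sum of line bundles, $\bar\alpha$ is a succession of $m$ such cuts. On $\Dc$, the graded piece of dimension $\dim E-1$ is the group of divisors of $E$ supported on $\Dc$. Thus $\dv\Delta_S$ is the image of the cycle of $\Gc$ under $\bar\delta$, which is the formula. The last assertion holds because $\kappa$ is unitriangular.
\end{proof}

For a faithful action on $\PP(V)$ and large degrees, the complex $C_\bullet(X^\circ)$ is about $|G|$ times smaller than the usual Koszul complex. All the other $C_\bullet(S)$ involve fewer variables.

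\subsection{Reflection groups}

Let $G\subset\mathrm{GL}(V)$ be a finite complex reflection group, and let $E$ be the space of equivariant maps $V\to V$ of degree $d\geq1$. Assume that $\Res$ is not identically zero on $E$. A \emph{flat} is an intersection of reflecting hyperplanes, $V$ included. Each $F\in E$ is a vector field tangent to all flats.

Let $U$ be a flat of dimension $l\geq1$. By \cite{OT,HR}, the module of polynomial vector fields on $U$ tangent to the hyperplanes of the induced arrangement is free. Choose a homogeneous basis $\theta_1,\dots,\theta_l$, with coefficients of degrees $b_1,\dots,b_l$, and write
$$F|_U=a_1\theta_1+\dots+a_l\theta_l,\qquad\deg a_i=d-b_i.$$
If $b_i<d$ for all $i$, put $\rho_U:=\Res(a_1,\dots,a_l)$. Otherwise there is an index $i$ such that $b_i=d$ and $a_i$ is a nonzero linear form on $E$; if there were none, the $a_j$ would always have a common zero. In that case put $\rho_U:=a_i^{\prod_{j\neq i}(d-b_j)}$.

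\begin{thm}\label{thm:refl}
In every degree, $\Res(F)\doteq\prod_U\rho_U(F)$, where $U$ runs over the nonzero flats.
\end{thm}

\begin{proof}
Fix $U$. On $\PP(U)$ take $B=\bigoplus\Oc(d-b_i)$, $\theta=(\theta_i)$ and $a=(a_i)$. Let $v$ be a point of a flat $U'\subset U$ that lies on no smaller flat. A constant field in $U'$, multiplied by the equations of the hyperplanes not containing $U'$, is tangent to the arrangement. So near $v$ the module generated by $\theta$ contains the constant fields in $U'$, and the image of $\theta$ at $v$ is exactly $U'$. The module also contains the Euler field, which reduces modulo $U'$ to the identity germ.

Let $Z_{U'}$ be the closure of the part of $Z(\theta)$ above such points $v$. It has dimension $l-1$. For every nonzero flat $U''\subset U$, Lemma \ref{lem:slice} shows that the $Z_{U'}$ with $0\neq U'\subset U''$ occur with multiplicity one in $Z(\theta)|_{\PP(U'')}$. Lemma \ref{lem:gysin} gives
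$$\dv\Res(F|_{U''})=\sum_{0\neq U'\subset U''}\delta([Z_{U'}]).$$
By M\"obius inversion, $\delta([Z_{U'}])$ does not depend on the ambient flat $U$. We may therefore compute it with $U=U'$.

Now $Z_U$ is the zero section of $B$, so $\delta([Z_U])$ is the push-forward of the localized top Chern class of $(a_1,\dots,a_l)$. If all the $d-b_i$ are positive, this is $\dv\Res(a_1,\dots,a_l)$, as in Lemma \ref{lem:gysin}. Otherwise we cut first by $a_i$, which gives $\{a_i=0\}\times\PP(U)$, and the other $l-1$ cuts contribute the degree $\prod_{j\neq i}(d-b_j)$. In both cases we obtain $\dv\rho_U$.
\end{proof}

For $G=\Sn$, a flat has coordinates $y_1,\dots,y_l$, and we can take $\theta_j=\sum_i\prod_{s<j}(y_i-y_s)\,\partial_{y_i}$. By Newton's interpolation formula, the $a_j$ are the successive divided differences. This recovers the main theorem of \cite{BK}, the constant being fixed by $F=(x_1^d,\dots,x_n^d)$.

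\section{Discriminant of an invariant polynomial}\label{sec:disc}

Let $L$ be a very ample $G$-linearized line bundle on $X$, and let $\Ec=J^1L$ be its bundle of first jets. The \emph{discriminant} of a section $f$ of $L$ is $\Disc(f):=\Res(j^1f)$. For $X=\PP(V)$ and $L=\Oc(d)$ with $d\geq2$, we have $J^1L\simeq V^*\otimes\Oc(d-1)$, and this is the classical discriminant. We now take $E:=H^0(X,L)^G$, embedded in $H^0(X,\Ec)^G$ by $j^1$. Jets of invariant sections are not generic equivariant systems, so the exponents have to be computed again.

Let $x$ be a point of a stratum $T$, let $K=G_T$ and $p=\dim T+1$, and choose coordinates $(t,\nu)$ as in Step 4. Let $\psi$ be the character of $K$ on $L_x$. In an equivariant trivialization, the invariant sections of $L$ are the functions of \emph{weight} $\psi$, meaning that $f(g\,\cdot)=\psi(g)f$ for $g\in K$, and $j^1f=(f,\partial_tf,\partial_\nu f)$. There are two cases.

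\begin{itemize}
\item If $\psi=1$, then $T$ is critical and $\Res_T(j^1f)=\Disc(f|_{\overline T})$. We put
$$\Cc_T^*:=\{\partial_\nu h:\ h\text{ an invariant germ on }N\}.$$
\item If $\psi\neq1$, then every $f\in E$ vanishes on $T$. Write $\nu=(u,\nu')$, where $u$ denotes coordinates on the eigenspace $N_\psi$ and $\nu'$ coordinates on its invariant complement. Then $\varepsilon(T)=\dim N_\psi-p$. If $T$ is critical, we put
\begin{equation}\label{eq:class}
\Cc_T^*:=\Big\{\Big(h-\sum_{i=1}^pu_i\partial_{u_i}h,\ g_1,\dots,g_{p-1},\ \partial_{\nu'}h\Big):\ h,g_i\text{ germs of weight $\psi$ on }N\Big\}.
\end{equation}
\end{itemize}
Define $\mu^*(S,T)$ and $\mu^*(T)$ as in Definition \ref{def:mu}, with $\Cc_T^*$ in place of $\Cc_T$. When $\psi=1$, the integer $\mu^*(T)$ is the least Milnor number of an invariant germ on $N$. It equals $1$ if $N$ carries a nondegenerate invariant quadratic form.

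\begin{thm}\label{thm:disc}
Assume that $J^1L$ is admissible.
\begin{enumerate}
\item[(i)] If $j^1f$ has no zero for some $f\in E$, then Theorems \ref{thm:main}{\rm(i)} and \ref{thm:det} hold on $E$, with $\Cc_T^*$ and $\mu^*$ in place of $\Cc_T$ and $\mu$. In particular, with $T$ running over the critical strata modulo $G$,
$$\Disc(f)\doteq\prod_TR_T(f)^{[G:G_T]\,\mu^*(T)}.$$
\item[(ii)] Suppose that $L\simeq L'\otimes A^d$ with $L'$ globally generated. If $d\geq2r-1$, the hypothesis of {\rm(i)} holds. If $d\geq4r-1$, the $R_T$ are pairwise non-proportional irreducible polynomials, and $R_T=0$ is the closure of the set of $f\in E$ that are singular at a point of $T$.
\item[(iii)] Suppose that $L$ is the pull-back of a very ample bundle on $Y$. Then all strata are critical and the hypothesis of {\rm(i)} holds. The factor $R_T$ is the irreducible equation of the dual variety of $\pi(\overline T)$ if this dual is a hypersurface, and is constant otherwise.
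\end{enumerate}
\end{thm}

\begin{proof}
Put $\Lc:=(\pi_*L)^G$, and let $\Mc\subset(\pi_*\Ec)^G$ be the $\Oc_Y$-submodule generated by $j^1\Lc$. For functions $b,b'$ on $Y$ we have
\begin{equation}\label{eq:leib}
j^1(bb'f)=b\,j^1(b'f)+b'\,j^1(bf)-bb'\,j^1f .
\end{equation}
So $j^1$ is a differential operator of order one on $Y$, and $\Mc$ is coherent, being a quotient of the sheaf of principal parts of $\Lc$. By \eqref{eq:leib} we also have $j^1(\nf_y^2\Lc)\subset\nf_y\Mc$. Hence any space of sections that surjects onto $\Lc/\nf_y^2\Lc$ generates $\Mc$ at $y$, in the algebraic or the analytic setting. Property \eqref{eq:P} holds by averaging, so Steps 1 to 3 of \S\ref{subsec:proof} apply.

To compute $m(S,T)$, we use Lemma \ref{lem:slice} with a generating family made of jets of invariant germs. If $\psi=1$, take for the $\sigma_i$ the jets of $1,t_1,\dots,t_{p-1}$. The image of $j^1f$ in $\Ec/\langle\sigma\rangle$ is then $\partial_\nu f$. If $\psi\neq1$, take $\sigma_i=j^1u_i$. The image of $j^1f$ is then
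$$\Big(f-\sum_iu_i\partial_{u_i}f,\ \partial_tf,\ \partial_{\nu'}f\Big).$$
In both cases the image belongs to $\Cc_T^*$ for each fixed $t$. Every member of $\Cc_T^*$ is obtained at $t=0$, from $f=h$ in the first case and from $f=h+\sum t_ig_i$ in the second. As in Step 4, we conclude that $m(S,T)=\mu^*(S,T)$. The proof of Theorem \ref{thm:det} is unchanged. This proves (i).

For (ii), Lemma \ref{lem:interp} applied to $\nf_y^2$ shows that $E$ generates $\Mc$ when $d\geq2r-1$. Applied to $\nf_y^2\nf_{y'}^2$, it gives \eqref{eq:two} when $d\geq4r-1$. We conclude by Step 3.

In (iii) we have $\psi=1$ everywhere. By very ampleness $E$ surjects onto each $\Lc/\nf_y^2\Lc$, so \eqref{eq:push} holds. An invariant section is singular at $x\in T$ if and only if its restriction to $T$ is. Thus $\overline Z_T$ is the cone over the conormal variety of $\pi(\overline T)$. By the biduality theorem \cite[Chapter 1]{GKZ}, the conormal variety maps birationally onto the dual variety when the latter is a hypersurface.
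\end{proof}

Oeding's factorization \cite[Theorem 1.1]{Oe} is the case of (iii) where a symmetric group permutes the factors of a Segre variety.

We now take $X=\PP(V)$ and $L=\Oc(d)$. If $G_T$ acts on the lines of $T$ by $\chi$, then $\psi=\chi^{-d}$ and $\varepsilon(T)=\dim V_{\chi^{1-d}}-\dim V_\chi$. The necessity of the following condition is standard; see \cite{Zh} for results on abelian groups.

\begin{cor}
Let $d\geq\max(2,2r-1)$. The group $G$ fixes a smooth form of degree $d$ if and only if $\dim V_{\chi^{1-d}}\geq\dim V_\chi$ for all characters $\chi$ of all subgroups of $G$.
\end{cor}

\begin{proof}
The gradient of an invariant form maps $V_\chi$ to the dual of $V_{\chi^{1-d}}$, which gives the necessity. The converse is Theorem \ref{thm:disc}(ii).
\end{proof}

\begin{cor}
Let $G$ be a real orthogonal group, let $d\geq4r$ be even, and assume that $\Disc$ is not identically zero on $E$. Then the Zariski closure of the boundary of the cone of nonnegative invariant forms of degree $d$ is the union of the hypersurfaces $R_T=0$, over the strata $T$ with $\chi^2=1$.
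\end{cor}

\begin{proof}
The boundary consists of the nonnegative forms that have a real zero. Such a zero is a singular point, and its stratum has $\chi^2=1$, hence is critical.

Conversely, let $\chi^2=1$. Then $V_\chi$ is defined over $\mathbb R$, so $T$ has a real point $x$. By Lemma \ref{lem:interp}, the reduced orbit $Gx$ is cut out, as a scheme, by real forms of degree $d/2$. Summing their squares and averaging over $G$, we get a nonnegative $f\in E$ whose real zeros are the points of $Gx$, with positive definite Hessians. Every real point of $Z_T$ close to $(f,x)$ therefore gives a nonnegative form with a real zero. These points are Zariski dense in $Z_T$, which is smooth at $(f,x)$.
\end{proof}

We end with two cases where the exponents can be made explicit.

\medskip

\paragraph{\bf The simple group of order $168$} Let this group act on $\PP^2$, and let $d\geq672$ be a multiple of $84$, so that $\psi=1$ everywhere. The strata are the dense one, an orbit of $21$ lines, and orbits of $21$, $28$, $56$, $42$ and $24$ points \cite{El}. The module $N$ is real except at the last two orbits. There the stabilizers are $\ZZ/4$ with weights $(2,3)$ and $\ZZ/7$ with weights $(1,3)$. The general invariant germs are of types $A_3$ and $D_8$, so $\mu^*=3$ and $\mu^*=8$. The factorization into irreducible polynomials is therefore
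$$\Disc(f)\doteq R_{X^\circ}^{168}\,R_{\mathrm{line}}^{84}\,P_{21}^{21}\,P_{28}^{28}\,P_{56}^{56}\,P_{42}^{126}\,P_{24}^{192},$$
where $P_j$ is the value of $f$ at a point of the orbit of size $j$. Each line has $w=4$ and contains ten of these points, all with $\mu^*(S,T)=1$. So \eqref{eq:S} gives $\deg R_{\mathrm{line}}=(d-6)/2$ and $\deg R_{X^\circ}=(d^2-16d-56)/56$.

\medskip

\paragraph{\bf Symmetric forms} Let $G=\Sn$ act on $\CC^n$. If $\chi$ has order $k$, then the multiset of coordinates of a point of $T$ is stable under multiplication by a primitive $k$-th root of unity $\zeta$. So the orbits of strata are indexed by the triples $(k,\lambda,z)$, where $\lambda=(\lambda_1,\dots,\lambda_l)$ is a nonempty partition, $k|\lambda|+z=n$, and $z=0$ if $k=1$. A general point of the stratum has $z$ zero coordinates, and has the coordinates $\zeta^jy_i$, $0\leq j<k$, each repeated $\lambda_i$ times.

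\begin{cor}\label{cor:sym}
Let $d\geq2n^2(n+1)$. The irreducible factors of the discriminant of the generic symmetric form of degree $d$ are indexed by the above triples, except those with $z>0$ and $d\equiv1\bmod k$. The factor indexed by $(k,\lambda,z)$ has exponent
$$\frac{n!}{k\,z!\,\prod_i(\lambda_i!)^k}\ \mu^*.$$
Here $\mu^*=(k-1)^z$ if $k\mid d$, with $0^0=1$, and $\mu^*=1+k/\gcd(k,d)$ if $k\nmid d$ and $z=0$. In the remaining case $\mu^*$ is the least multiplicity of a germ in \eqref{eq:class}.
\end{cor}

\begin{proof}
The Fermat form is smooth, so Theorem \ref{thm:disc}(ii) applies. The stabilizer $K$ has order $k\,z!\prod(\lambda_i!)^k$. If $k=1$, then $N$ is real and $\mu^*=1$.

Let $k\geq2$, and let $[v]\in T$ be general. Each power of $\chi$ occurs $l$ times in the span of the nonzero coordinates of $v$. In the span of the zero coordinates only the trivial power occurs, and it occurs once if $z>0$. So $\varepsilon(T)=1$ if $z>0$ and $k\mid d-1$, and $\varepsilon(T)=0$ otherwise. In the coordinates $\nu_i=x_i/v_i-1$, for $v_i\neq0$, we get $N=\Pi/\Pi^K\oplus\CC^z$ with $\Pi$ a permutation module. Some element of $K$ acts on $\CC^z$ by the scalar $\zeta$. When computing a minimum over $\Cc_T^*$, we may impose any nonempty Zariski open condition on a finite jet, by semicontinuity along lines in $\Cc_T^*$.

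Suppose that $k\mid d$. We may assume that the Hessian of $h$ is nondegenerate on the real module $\Pi/\Pi^K$. Eliminating these variables leaves an invariant germ on $\CC^z$ with the same Milnor number. This germ has order at least $k$, so $\mu^*\geq(k-1)^z$. Equality is attained by the sum of $\sum_{v_i=0}x_i^k$ and a nondegenerate invariant quadratic form on $\Pi/\Pi^K$.

Suppose that $k\nmid d$ and $z=0$. The character $\psi$ has order $o=k/\gcd(k,d)$. The form $\sum v_i^d\nu_i^2$ on $\Pi$ has weight $\psi$ and pairs $\Pi^K$ with $\Pi_\psi$. It therefore induces a nondegenerate form $q(\nu')$. So we may assume that $g_1=\dots=g_{p-1}=\partial_{\nu'}h=0$ is a smooth curve, with a coordinate of weight $\psi$. On this curve, $h-\sum u_i\partial_{u_i}h$ has weight $\psi$ and no linear term, hence has order at least $1+o$. Equality is attained by $h=q(\nu')+u_1^{1+o}$ and $g_i=u_{i+1}$.
\end{proof}

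\begin{rem}
The formulas of \cite{PS,BK} display only the strata with $k=1$, and the factors coming from $k\geq2$ are contained inside theirs. The last remark of \cite{BK} asks whether each resultant of divided differences in the discriminant formula is a power of an irreducible polynomial. This already fails for $d=4$ and every even $n=2m$. On the flat of type $(m,m)$, the generic symmetric quartic restricts to an arbitrary quartic $a(y_1^4+y_2^4)+b(y_1^3y_2+y_1y_2^3)+cy_1^2y_2^2$, whose discriminant is, up to a constant,
$$(2a+2b+c)(2a-2b+c)(b^2-4ac+8a^2)^2.$$
The factor attached to the partition $(m,m)$ in \cite{BK} is this polynomial divided by $2a+2b+c$, and it has two distinct prime factors.

Our results have two limitations. Below the stated degree bounds the decomposition formulas remain valid, but the $R_T$ may be reducible, constant or non-polynomial, and we do not determine the irreducible factors in that range. Also, for a general group the integers $\mu$ and $\mu^*$ are given by a finite local computation and not by a closed formula.
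\end{rem}

\end{document}
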